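\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rf}{R_{\mathrm{free}}}
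\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Well posedness of linear evolution equations on finite intervals and networks with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which time dependent boundary conditions give an $L^2$ well posed problem for a constant coefficient evolution equation of arbitrary order on a finite interval or network.
The conditions may couple the ends in any way, provided their orders do not change with time.
A time dependent transform reduces the problem, up to a bounded perturbation, to a sequence of ordinary differential systems of bounded dimension.
The problem is well posed exactly when a Lopatinskii determinant never vanishes and these systems are uniformly stable.
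For real analytic coefficients, we convert this into a single necessary and sufficient condition on the frozen problems: a Kreiss resolvent condition, integrated in time, one frequency band at a time.
We give explicit criteria for the Schr\"odinger equation and for all odd orders.
Well posedness of every frozen problem turns out to be neither necessary nor sufficient.
Uniform well posedness of the frozen problems is sufficient for analytic coefficients, but not for smooth ones.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:Intro}

This paper concerns initial dynamic boundary value problems (IdBVP) on bounded domains, of the form
\begin{subequations} \label{eqn:IdBVP}
\begin{align}
\partial_t q &= P(\partial_x)q+f, && (x,t)\in(0,1)\times(0,T), \tag{\theparentequation.PDE}\\
q(x,0)&=q_0(x), && x\in(0,1), \tag{\theparentequation.IC}\\
B_k(t)q := \sum_{l=0}^{m_k}\left[b^0_{kl}(t)\partial_x^lq(0,t)+b^1_{kl}(t)\partial_x^lq(1,t)\right]&=0, && k\in\{1,\ldots,N\}. \tag{\theparentequation.dBC}
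\end{align}
\end{subequations}
Here $q$ has values in $\CC^d$, and $P=\diag(P_1,\ldots,P_d)$, where the $P_e$ are polynomials of degree $n\geq2$ with
\begin{equation} \label{eqn:Petrowsky}
\sup_{\xi\in\RR}\Re P_e(\ri\xi)<\infty .
\end{equation}
There are $N=nd$ boundary conditions, of orders $m_k\leq n-1$, whose coefficients are row vectors in $\CC^d$ of class $C^1$ in $t$.
The case $d=1$ is the general two point problem.
Interface, multipoint and network problems, with any edge lengths, take this form when each edge is rescaled to unit length.
Boundary data of class $C^1$ can be absorbed into $f$.

We assume throughout that the conditions have \emph{constant type}: for each $t$ and $m$, the vectors $(b^0_{km}(t),b^1_{km}(t))\in\CC^{2d}$ with $m_k=m$ are linearly independent.
Row operations bring any $N$ independent static conditions to this form, so the assumption is that the resulting orders do not depend on $t$.

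We use three examples, all with $d=1$, to show what can happen.

\begin{prob*}[Heat equation with dynamic Robin conditions]
Here $P(\kappa)=\kappa^2$ and
\begin{equation} \label{eqn:Heat}
q_x(0,t)+b(t)q(0,t)=0,\qquad q_x(1,t)+\tilde b(t)q(1,t)=0.
\end{equation}
\end{prob*}

\begin{prob*}[Linear Schr\"odinger equation (LS) with coupled conditions]
Here $P(\kappa)=\ri\kappa^2$ and
\begin{equation} \label{eqn:LS}
\begin{aligned}
q(1,t)-q(0,t)&=\alpha(t)\left[q(1,t)+q(0,t)\right],\\
q_x(1,t)-q_x(0,t)&=\beta(t)\left[q_x(1,t)+q_x(0,t)\right].
\end{aligned}
\end{equation}
\end{prob*}

\begin{prob*}[Linearised KdV equation (LKdV) and higher odd orders]
Here $n$ is odd, $P(\ri\la)=\ri\la^n$ and, for real functions $g,h$,
\begin{equation} \label{eqn:Odd}
\begin{aligned}
\re^{g(t)}\partial_x^lq(1,t)&=\partial_x^lq(0,t), \qquad 0\leq l\leq n-2,\\
\re^{g(t)}\partial_x^{n-1}q(1,t)&=\partial_x^{n-1}q(0,t)+n\ri^{n-2}h(t)q_x(0,t).
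\end{aligned}
\end{equation}
For $n=3$ the equation is $q_t+q_{xxx}=f$.
\end{prob*}

Let $X=L^2((0,1);\CC^d)$.
The \emph{frozen operator} $A(t)$ is $P(\partial_x)$ acting on those $u\in H^n$ for which all $B_k(t)u=0$.

\begin{defn} \label{defn:WP}
A \emph{solution} on a closed interval $J\subset[0,T]$, with forcing $f\in L^1(J;X)$, is a function $q\in C(J;X)$ such that
\begin{equation} \label{eqn:Weak}
\langle q,\varphi\rangle\Big\rvert_s^t=\int_s^t\left[\langle q,\varphi'+A^*\varphi\rangle+\langle f,\varphi\rangle\right]
\end{equation}
whenever $[s,t]\subset J$, $\varphi\in C^1([s,t];X)$, $\varphi(\cdot)\in\Dom A(\cdot)^*$ and $A^*\varphi\in C([s,t];X)$.
The IdBVP is \emph{well posed} if, on every $[s,t]\subset[0,T]$, every $f$ and every initial value $q(s)\in X$ determine exactly one solution, and
\begin{equation} \label{eqn:Estimate}
\lVert q(t)\rVert\leq C_0\left(\lVert q(s)\rVert+\int_s^t\lVert f\rVert\right)
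\end{equation}
with $C_0$ independent of $s$, $t$ and the data.
\end{defn}

A \emph{classical} solution, one of class $C^1$ with $q(t)\in\Dom A(t)$ and $q'=Aq+f$, is a solution in this sense.
Our proofs of ill posedness all show that estimate~\eqref{eqn:Estimate} fails for classical solutions.

Two quantities enter the criteria.
For each $e$, list the $n$ numbers $\omega$ for which $p_e\omega^n=1$, where $p_e$ is the leading coefficient of $P_e$.
This gives $\omega_1,\ldots,\omega_N$, and we write $\mathbf e_r\in\CC^d$ for the coordinate vector of the component to which $\omega_r$ belongs.
By~\eqref{eqn:Petrowsky}, $\Re\omega_r\neq0$.
Put $x_r=0$ if $\Re\omega_r<0$, and $x_r=1$ otherwise.
The \emph{Lopatinskii determinant} is
\[
\Delta(t)=\det\left[\omega_r^{m_k}\,b^{x_r}_{km_k}(t)\,\mathbf e_r\right]_{k,r=1}^N .
\]
For $K>1$ and integers $m\geq0$, the \emph{Kreiss abscissa} of the $m$th frequency band is
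\[
\gamma_{K,m}(t)=\sup\left\{\Re\tau:\ \Re\tau>0,\ \ m\leq\lvert\tau\rvert^{1/n}\leq m+1,\ \ \Re\tau\,\lVert(\tau-A(t))^{-1}\rVert\geq K\right\}.
\]
Resolvent norms are taken to be infinite on the spectrum, and the supremum of the empty set is $0$.

\begin{thm} \label{thm:Analytic}
Suppose that the boundary coefficients are real analytic on $[0,T]$.
Then IdBVP~\eqref{eqn:IdBVP} is well posed if and only if, for some $K$,
\begin{equation} \label{eqn:Kreiss}
\sup_{m}\int_0^T\gamma_{K,m}(t)\D t<\infty .
\end{equation}
\end{thm}

We only ever compare $\gamma_{K,m}$ with measurable functions, so the integral may be read as an upper integral.
It is essential that the supremum stands outside the integral, because different frequencies may be amplified at different times.
Without analyticity, theorem~\ref{thm:Analytic} is false, and the following criterion takes its place.

\begin{thm} \label{thm:General}
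Suppose that the boundary coefficients are $C^1$.
If $\Delta$ has a zero in $[0,T]$, then IdBVP~\eqref{eqn:IdBVP} is ill posed.
Otherwise, divide $[0,T]$ into finitely many closed intervals $J$, on each of which proposition~\ref{prop:Transform} supplies matrices $\Omega_j(t)$ of bounded size, representing $A(t)$ on clusters of its large eigenvalues.
Then the IdBVP is well posed if and only if, for each $J$, the propagators $U_j(t,s)$ of the systems
\begin{equation} \label{eqn:ODE}
c'(t)=\Omega_j(t)c(t)
\end{equation}
are bounded uniformly in $j$ and in $s\leq t$ in $J$.
\end{thm}

Smith and Toh~\cite{ST} introduced IdBVP of arbitrary order on the half line.
They reduced them to fractional differential equations in time, and solved several examples by fractional power series.
They left open the extension to finite interval, interface and multipoint problems, where that reduction breaks down.
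They also asked which dynamic conditions are well posed, how lower order terms can be admitted, and whether a transform that diagonalises the spatial operator survives when that operator depends on time.
For bounded domains and conditions of constant type, the present results answer these questions.

Static two point problems have been studied in depth by the Fokas transform method~\cite{FP,Pel,Smi}, and~\cite{ABS} constructs diagonalising transforms on networks.
The method has recently been applied to nonautonomous equations~\cite{CKMO}.
For dynamic conditions, expansion in moving eigenfunctions goes back at least to~\cite{OM}, where it leads to an infinite coupled system.
The parabolic case is classical~\cite{AV,KT}, and there $\Delta$ decides everything.
For dispersive equations, the abstract theory gives sufficient conditions, such as selfadjointness with a constant form domain~\cite{Kis}, or stability of products of frozen semigroups together with a common invariant subspace~\cite{Kat70}.
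We know of no earlier necessary and sufficient condition for dispersive problems with dynamic conditions on a bounded domain, even for LS or LKdV.

The difficulty is absent on the half line.
On an interval, a wave of wavenumber $\la$ meets the boundary about $\lvert\la\rvert^{n-1}$ times in unit time.
Stability therefore depends on long products of varying reflection matrices, and on their lower order terms.
These products behave like the solutions of a weakly hyperbolic system.

We use several known ideas.
The grouping of eigenvalues into clusters is standard for ordinary differential operators~\cite{Nai,Shk}, and Laplace transform bounds along rays are standard in the Fokas method~\cite{FHM}.
Our parametrix combines that of Kato and Tanabe~\cite{KT} with the moving spectral subspaces of the adiabatic theorem~\cite{Kat50}.
That analytic coefficients help by oscillating only finitely often is familiar from weakly hyperbolic equations~\cite{CJS}, and our smooth counterexample is modelled on those of~\cite{CS,Tar}.

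\subsection*{Layout of paper}

In \S\ref{sec:Transform} we construct the transform for a frozen problem, with estimates that are uniform in the boundary coefficients.
Taking the two main theorems for granted, we treat LS in \S\ref{sec:LS}, and the parabolic and odd order cases in \S\ref{sec:Further}.
The main theorems are proved in \S\ref{sec:General}, which does not depend on the examples.
In \S\ref{sec:Conclusion} we say what remains open.
Appendix~\ref{sec:Appendix} contains a time dependent version of the Kreiss matrix theorem.

\section{Transform method for the frozen problems} \label{sec:Transform}

\subsection{Overview}

We represent a frozen problem by a contour integral, and push the contour a fixed distance into the region where the time exponential decays.
The integral that remains depends smoothly on the boundary coefficients, in the operator norm of $X$, uniformly for bounded times.
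The residues collected on the way need not do so, since a small change in the coefficients changes the large eigenvalues by a large amount.
We therefore freeze the coefficients in the integral only, and let the residues evolve by~\eqref{eqn:ODE}.

In this section the orders $m_k$ are fixed, and the array $B$ of coefficients is a point of a finite dimensional complex vector space.
We write $A_B$ and $\Delta(B)$ accordingly.
The letters $c,C$ in estimates denote positive constants.

\subsection{The frozen resolvent}

Write $\tau=\mu^n$, let $\Sigma=\{\lvert\arg\mu\rvert<\pi/2n\}$, and let $\Sigma_\rho=\{\mu:\dist(\mu,\Sigma)\leq\rho\}$.
For large $\lvert\mu\rvert$, which is all we consider, the roots of the equations $P_e(\kappa)=\mu^n$ are simple and have the form
\[
\kappa_r(\mu)=\omega_r\mu+\eta_r(1/\mu),\qquad r\in\{1,\ldots,N\},
\]
with $\eta_r$ holomorphic near $0$. Put
\[
E_r(x,\mu)=\re^{\kappa_r(\mu)(x-x_r)},\qquad z_r(\mu)=E_r(1-x_r,\mu).
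\]
By~\eqref{eqn:Petrowsky}, $\Re(\omega_r\mu)$ does not vanish in $\Sigma$.
Hence $E_r$ is bounded on $[0,1]\times\Sigma_\rho$ for each $\rho$, and
\begin{equation} \label{eqn:zDecay}
\lvert z_r(\mu)\rvert\leq C\re^{-c\dist(\mu,\partial\Sigma)},\qquad\mu\in\Sigma.
\end{equation}
Define $\cE(\mu):\CC^N\to X$ and $\cF(\mu):X\to\CC^N$ by
\[
\cE(\mu)v=\sum_rv_rE_r(\cdot,\mu)\mathbf e_r,\qquad(\cF(\mu)f)_r=\int_0^1E_r(1-y,\mu)\,\mathbf e_r^{\top}f(y)\D y .
\]
The \emph{characteristic matrix} is defined by $(Mv)_k=\mu^{-m_k}B_k\cE(\mu)v$.
Separating the contribution of the endpoint $x_r$ from that of $1-x_r$ gives
\begin{equation} \label{eqn:M}
M(B,\mu)=M^0(B,1/\mu)+M^1(B,1/\mu)\diag(z_r(\mu)).
\end{equation}
The matrices $M^0,M^1$ are linear in $B$ and holomorphic in $1/\mu$ near $0$, and $\det M^0(B,0)=\Delta(B)$.

Let $P_{(r)}$ be the polynomial to which $\kappa_r$ belongs.
Let $\Rf(\mu)$ be the integral operator on $X$ with kernel
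\[
\sum_r\frac{2x_r-1}{P_{(r)}'(\kappa_r)}\re^{\kappa_r(x-y)}\mathbf e_r\mathbf e_r^\top,
\]
summed over those $r$ with $x_r=0$ if $x>y$, and those with $x_r=1$ if $x<y$.
If $\mu\in\Sigma$ and $\Re\tau$ is large, then no $\kappa_r$ is purely imaginary, so $\Re\kappa_r$ has the sign of $\Re\omega_r$.
In that case $\Rf$ is the compression to $X$ of the resolvent of $P(\partial_x)$ on the whole line.
By analytic continuation, $(\tau-P(\partial_x))\Rf=I$ for all $\mu$.
Also $\lVert\Rf\rVert\leq C\lvert\mu\rvert^{1-n}$ on $\Sigma_\rho$.

Evaluating the boundary forms on $\Rf f$ shows that $\tau$ is an eigenvalue of $A_B$ exactly when $\det M=0$, and that otherwise
\begin{equation} \label{eqn:Resolvent}
(\tau-A_B)^{-1}=\Rf-\mu^{1-n}\cE M^{-1}L\cF,\qquad L=M^1\diag\left(\frac{(2x_r-1)\mu^{n-1}}{P'_{(r)}(\kappa_r)}\right).
\end{equation}
The matrix $L$ is bounded.

\begin{lem} \label{lem:Bessel}
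Let $\mathfrak m$ be a positive measure, supported within a bounded distance of $\partial\Sigma$, which gives uniformly bounded mass to unit discs. Then
\[
\int\left(\lvert\cE(\mu)^*f\rvert^2+\lvert\cF(\mu)f\rvert^2\right)\D\mathfrak m(\mu)\leq C\lVert f\rVert^2 .
\]
\end{lem}

\begin{proof}
Up to conjugation and the reflection $y\mapsto1-y$, each component has the form $\int_0^1\re^{-(a\mu+\eta)y}u(y)\D y$.
Here $u$ is a component of $f$, $\Re(a\mu)\geq0$ on $\Sigma$, and $\eta=\eta(\mu)$ is bounded.
Expanding $\re^{-\eta y}$ in its Taylor series reduces the claim to the case $\eta=0$.

The integral is then entire in $\mu$.
By the submean inequality, we may replace $\mathfrak m$ by area measure on a neighbourhood of $\partial\Sigma$ of bounded width.
That neighbourhood is swept out by bounded translates of two rays, and a translation multiplies $u$ by a bounded function.
Finally, the Laplace transform is bounded from $L^2(0,\infty)$ into $L^2$ of any ray from the origin in the closed right half plane, by the theorems of Plancherel and Carleson~\cite[chapter~II]{Gar}.
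\end{proof}

\subsection{Contours and clusters}

\begin{lem} \label{lem:Contours}
Suppose that $\Delta(B_0)\neq0$.
There are a neighbourhood $\cU$ of $B_0$, a large radius $R$, a closed set $G$, and disjoint compact sets $Q_j\subset G$, with the following properties.
\begin{enumerate}
\item The sets $G$ and $Q_j$ are unions of squares from one grid, which may be as fine as we please.
\item $\Sigma_1\cap\{\lvert\mu\rvert\geq R\}\subset G\subset\Sigma_2\cap\{\lvert\mu\rvert\geq R-1\}$.
\item The $Q_j$ have diameter less than $1/2$, and lie within a bounded distance of $\partial\Sigma$.
\item $M(B,\mu)^{-1}$ is bounded for $B\in\cU$ and $\mu$ in $\partial G$, in any $\partial Q_j$, or in $G\setminus\bigcup_jQ_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=\det M(B_0,\cdot)$.
By~\eqref{eqn:zDecay} and~\eqref{eqn:M}, there is $\rho>3$ such that $\lvert D(\mu+\rho)\rvert\geq\lvert\Delta(B_0)\rvert/2$ for all large $\mu\in\Sigma_3$.
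For these $\mu$, the functions $D(\mu+\cdot)$ are uniformly bounded on the disc of radius $2\rho$.
They thus form a normal family, no limit of which is identically zero.
By Hurwitz's theorem, far out in $\Sigma_3$, the number of zeros of $D$ in a unit disc is bounded, and $\lvert D\rvert\geq c(\delta)$ at distance at least $\delta$ from the zeros.
The zeros lie within a bounded distance of $\partial\Sigma$.

Take a grid of closed squares of side $\delta$, and call a square bad if it comes within $\delta$ of a zero.
Let $G_0$ be the union of the squares that meet $\Sigma_1\cap\{\lvert\mu\rvert\geq R\}$.
Let the $Q_j$ be those components of the union of the bad squares that meet $G_0$, and let $G=G_0\cup\bigcup_jQ_j$.
The bound on the number of zeros makes each $Q_j$ of diameter $O(\delta)$.
Every point listed in the fourth claim belongs to a square that is not bad, so the claim holds for $B_0$.
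It persists for $B$ near $B_0$, because $M$ is linear in $B$ with bounded coefficients.
\end{proof}

We take $R$ so large that $\mu\mapsto\mu^n$ is injective near $G$.

\subsection{The transform pair}

\begin{prop} \label{prop:Transform}
Suppose that $\Delta(B_0)\neq0$.
After shrinking $\cU$, there are points $\mu_j\in Q_j$, integers $n_j\leq C$, and, depending holomorphically on $B\in\cU$, operators
\[
W_j:\CC^{n_j}\to X,\qquad\Phi_j:X\to\CC^{n_j},\qquad\Omega_j\in\CC^{n_j\times n_j},\qquad Z_B(t):X\to X\quad(t\geq0),
\]
with the following properties. All constants are independent of $j$ and $B$.
\begin{enumerate}
\item \label{itm:Diag}
$W_j$ maps into $\Dom A_B$, and
\[
A_BW_j=W_j\Omega_j,\qquad\Phi_jA_B\subset\Omega_j\Phi_j,\qquad\Phi_jW_j=I.
\]
The operator $W_j\Phi_j$ is the Riesz projection for the eigenvalues $\mu^n$ with $\mu\in Q_j$.
Every eigenvalue with real part greater than $C$ is of this kind for some $j$.
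\item \label{itm:Size}
$\lvert\Re\mu_j^n\rvert+\lVert\Omega_j-\mu_j^n\rVert\leq C\lvert\mu_j\rvert^{n-1}$.
At most $C$ of the numbers $\lvert\mu_j\rvert$ lie in any unit interval.
\item \label{itm:Bessel}
For all $c_j$ and $f$,
\[
\Big\lVert\sum_jW_jc_j\Big\rVert^2\leq C\sum_j\lvert c_j\rvert^2,\qquad\sum_j\sup_{B\in\cU}\lvert\Phi_jf\rvert^2\leq C\lVert f\rVert^2 .
\]
The same holds for the first derivatives of $W_j$ and $\Phi_j$ with respect to $B$.
\item \label{itm:Z}
$Z_B(t)$ and $\partial_BZ_B(t)$ are strongly continuous on $\cU\times[0,\infty)$, with norm at most $C\re^{Ct}$.
For $t>0$, $Z_B(t)$ is smooth in norm in $(B,t)$, maps into $\Dom A_B$, and satisfies $Z_BA_B\subset A_BZ_B=\partial_tZ_B$.
\item \label{itm:Inversion}
$Z_B(0)+\sum_jW_j\Phi_j=I$.
\item \label{itm:Family}
Let $p_j=(1/\mu_j,z_1(\mu_j),\ldots,z_N(\mu_j))$. Then $\Omega_j=(\mu_j+\mathsf N(B,p_j))^n$.
Here $\mathsf N$ is one of finitely many matrix functions, each holomorphic near the product of $\overline\cU$ with a compact box in $\CC^{N+1}$, and $p_j$ lies in the corresponding box.
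\end{enumerate}
\end{prop}

\begin{proof}[Proof of claims~\ref{itm:Diag}, \ref{itm:Size}, \ref{itm:Bessel} and~\ref{itm:Family}]
Let $\mu_j$ be a grid vertex in $Q_j$.
There are only finitely many possibilities for $Q=Q_j-\mu_j$, so we fix one and consider the corresponding $j$.
The sequence $p_j$ is bounded.
Since $\kappa_r(\mu_j+\nu)-\kappa_r(\mu_j)$ is a holomorphic function of $(1/\mu_j,\nu)$, equation~\eqref{eqn:M} gives
\[
M(B,\mu_j+\nu)=\cM(B,p_j,\nu),\qquad\nu\in Q,
\]
for one holomorphic function $\cM$.

Let $p_*$ be in the closure of $\{p_j\}$.
By lemma~\ref{lem:Contours}, $\cM_*=\cM(B_0,p_*,\cdot)$ is invertible on $\partial Q$.
Let $\cH$ be the Banach space of continuous functions $Q\to\CC^N$ that are holomorphic in the interior.
Multiplication by $\cM_*$ is injective on $\cH$.
By the local Smith normal form, its range has finite codimension $n_*$, the number of zeros of $\det\cM_*$ in $Q$ counted with multiplicity.
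Let the columns of a matrix function $H(\nu)$ be a basis of a complement of that range.
Then
\[
\cH\times\CC^{n_*}\to\cH,\qquad(u,c)\mapsto\cM(B,p,\cdot)u+Hc,
\]
is an isomorphism at $(B_0,p_*)$.
It remains one for nearby $(B,p)$, with an inverse that depends holomorphically on $(B,p)$.
Let $\mathsf c:\cH\to\CC^{n_*}$ be the second component of that inverse, and put $\mathsf N=\mathsf c(\nu H)$, column by column.
Since $\cM\cH$ is invariant under multiplication by $\nu$, we have $\mathsf c(\nu u)=\mathsf N\mathsf c(u)$ for all $u\in\cH$.

Cover the closure of $\{p_j\}$ by finitely many boxes on which this construction works, assign each $p_j$ to one of them, and shrink $\cU$.
With $p=p_j$, $n_j=n_*$ and $\mu=\mu_j+\nu$, define
\[
W_j=\frac1{2\pi\ri}\oint_{\partial Q}\cE\cM^{-1}H\D\nu,\qquad\Phi_jf=-n\,\mathsf c(L\cF f),\qquad\Omega_j=(\mu_j+\mathsf N)^n .
\]
Claims~\ref{itm:Size} and~\ref{itm:Family} follow.
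Moreover,
\[
\lvert W_j^*f\rvert\leq C\max_{Q_j}\lvert\cE^*f\rvert,\qquad\lvert\Phi_jf\rvert\leq C\max_{Q_j}\lvert\cF f\rvert .
\]
By Cauchy's inequalities on a smaller $\cU$, the same bounds hold for the derivatives in $B$.
Lemma~\ref{lem:Bessel}, applied to unit masses at points where the maxima are attained, gives claim~\ref{itm:Bessel}.

By Cauchy's theorem, for all $u\in\cH$,
\begin{equation} \label{eqn:Division}
\frac1{2\pi\ri}\oint_{\partial Q}\cE\cM^{-1}u\D\nu=W_j\mathsf c(u).
\end{equation}
Applying $B_k$ to $W_jc$ gives the integral of the holomorphic function $\mu^{m_k}(Hc)_k$, which is zero.
Applying $P(\partial_x)$ multiplies the integrand by $\mu^n$, so $A_BW_j=W_j\Omega_j$.
By~\eqref{eqn:Resolvent} and~\eqref{eqn:Division}, the Riesz projection for $Q_j$ is $\Pi_j=W_j\Phi_j$.

The same calculation shows that the residues which make up $W_jc$ are generalised eigenfunctions, so $\Pi_jW_j=W_j$.
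To see that $W_j$ is injective, note that a pole $\mu_0$ of the $r$th component of $\cM^{-1}Hc$ contributes a nonzero polynomial times $\re^{\kappa_r(\mu_0)x}\mathbf e_r$, because $\kappa_r'\neq0$.
Within one component of $X$, these exponents are distinct for distinct pairs $(r,\mu_0)$.
Thus $W_jc=0$ implies $Hc\in\cM\cH$, and so $c=0$.
It follows that $\Phi_jW_j=I$.
As $\Pi_j$ commutes with $A_B$, also $\Phi_jA_B\subset\Omega_j\Phi_j$.
Finally, any $\tau$ with large real part has an $n$th root in $G$, so the last statement of claim~\ref{itm:Diag} follows from lemma~\ref{lem:Contours}.
\end{proof}

\begin{proof}[Proof of claims~\ref{itm:Z} and~\ref{itm:Inversion}]
Let $\Gamma$ be $\partial G$, oriented with $G$ on its right.
On $\Gamma$ we have $\Re\mu^n\leq C-c\lvert\mu\rvert^{n-1}$.
For $t>0$, the integral
\[
Z_B(t)=\frac1{2\pi\ri}\int_\Gamma\re^{\mu^nt}(\mu^n-A_B)^{-1}\D(\mu^n)
\]
therefore converges absolutely, as do all its derivatives.
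Since $\int_\Gamma\re^{\mu^nt}\D(\mu^n)=0$, it has the properties claimed for $t>0$.

Consider the contribution of $\Rf$.
For $f\in C_c^\infty(0,1)$, we have $\tau\Rf f=f+\Rf P(\partial_x)f$, so $\Rf f=O(1/\lvert\tau\rvert)$ in $G$.
We may then move the contour to a vertical line in the $\tau$ plane, the connecting arcs having length $O(\lvert\tau\rvert^{1-1/n})$.
This contribution is thus the compression $Z_{\mathrm{free}}(t)$ of the semigroup on the whole line, and
\begin{equation} \label{eqn:Z}
Z_B(t)=Z_{\mathrm{free}}(t)-\frac n{2\pi\ri}\int_\Gamma\re^{\mu^nt}\cE M^{-1}L\cF\D\mu .
\end{equation}
The matrix $M^{-1}L$ and its derivatives in $B$ are bounded on $\Gamma$.
By lemma~\ref{lem:Bessel} for arclength on $\Gamma$,
\[
\Big\lVert\int_\Gamma\cE(\mu)u(\mu)\D\mu\Big\rVert\leq C\lVert u\rVert_{L^2(\Gamma)},\qquad\lVert\cF f\rVert_{L^2(\Gamma)}\leq C\lVert f\rVert .
\]
Hence~\eqref{eqn:Z} defines $Z_B(t)$ for $t=0$ too, and dominated convergence gives the rest of claim~\ref{itm:Z}.

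If $f\in C_c^\infty(0,1)$, then $\cF f$ decays faster than any power of $\mu$ in $G$.
Add up Cauchy's theorem for $\cE M^{-1}L\cF f$ over all squares of $G$ that lie in no $Q_j$.
The result is that its integral over $\Gamma$ cancels the sum of its integrals over the $\partial Q_j$.
This is claim~\ref{itm:Inversion} for such $f$, and the general case follows by density.
\end{proof}

\section{Example: linear Schr\"odinger equation} \label{sec:LS}

\subsection{Analytic coefficients}

Let $P_e(\kappa)=\ri\kappa^2$ for all $e$, so that we treat an interval or any network with edges of equal length.
When $\Delta(t)\neq0$, define the \emph{reflection matrix}
\[
S(t)=-M^0(B(t),0)^{-1}M^1(B(t),0).
\]
It depends only on the leading boundary coefficients.

\begin{thm} \label{thm:LS}
For real analytic coefficients, this IdBVP is well posed if and only if $\Delta$ has no zero and
\[
\sup_{t\in[0,T]}\ \sup_{k\geq0}\ \lVert S(t)^k\rVert<\infty .
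\]
\end{thm}

\begin{proof}
By theorem~\ref{thm:General}, we may assume that $\Delta$ has no zero.
For $\mu\in\Sigma$, write $\re^{-\ri\pi/4}\mu=\sigma-\ri\la$ with $\sigma,\la>0$.
Then $\Re\tau=2\sigma\la$, all the $z_r$ are equal to $z=\re^{-\sigma+\ri\la}$, and
\begin{equation} \label{eqn:LSM}
M=M^0(B(t),0)\,(I-zS(t))+O(1/\lvert\mu\rvert).
\end{equation}

Suppose that the powers are bounded.
Then $\lVert(I-zS)^{-1}\rVert\leq C\max(1,1/\sigma)$.
When $\Re\tau$ is large, so are $\lvert\mu\rvert$ and $\sigma\lvert\mu\rvert$, and $M^{-1}$ obeys the same bound.
Also $\lVert\cE\rVert\lVert\cF\rVert\leq C\min(1,1/\sigma)$ and $\lVert\Rf\rVert\leq1/\Re\tau$.
By~\eqref{eqn:Resolvent}, $\Re\tau\lVert(\tau-A(t))^{-1}\rVert\leq C$ for $\Re\tau\geq C$.
So $\gamma_{K,m}\leq C$ for large $K$, and theorem~\ref{thm:Analytic} applies.

Suppose that the powers are unbounded, and let $K$ be large.
The Kreiss matrix theorem for powers~\cite{Kre62} states that a family of matrices $S$ of fixed size is uniformly power bounded if $(1-\lvert z\rvert)\lVert(I-zS)^{-1}\rVert$ is uniformly bounded for $\lvert z\rvert<1$.
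So there are $z_0$ and an interval $J_0$ of positive length with
\[
(1-\lvert z_0\rvert)\lVert(I-z_0S(t))^{-1}\rVert>K,\qquad t\in J_0 .
\]
Because $S$ is bounded, $\lvert z_0\rvert\geq c$.
Let $\mu\to\infty$ through points at which $z=z_0$, so that $\sigma\leq C$ is fixed and $\la\to\infty$.
By~\eqref{eqn:LSM}, eventually $\lVert M^{-1}\rVert\geq cK/\sigma$ on $J_0$.

The roots come in pairs $\pm\omega_r$, so $M^1(B,0)$ arises from $M^0(B,0)$ by permuting columns and changing the signs of some rows.
Hence $L^{-1}$ is bounded.
The maps $\cE$ and $\cF^*$ are bounded below, since $\re^{\ri\la x}$ and $\re^{-\ri\la x}$ are asymptotically orthogonal.
Now~\eqref{eqn:Resolvent} gives $\Re\tau\lVert(\tau-A(t))^{-1}\rVert\geq cK-C$ on $J_0$, with $c,C$ independent of $K$, while $\Re\tau\to\infty$.
As $K$ was arbitrary, condition~\eqref{eqn:Kreiss} fails.
\end{proof}

\begin{cor} \label{cor:LS}
For real analytic $\alpha,\beta$, problem~\eqref{eqn:LS} is well posed if and only if $\alpha\beta$ is real and nonpositive and $C^{-1}\lvert\alpha\rvert\leq\lvert\beta\rvert\leq C\lvert\alpha\rvert$ on $[0,T]$ for some $C$.
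\end{cor}

\begin{proof}
Use the basis of solutions that are even and odd about $x=1/2$.
Up to constant row operations,
\[
M=(I-\Theta)-z(I+\Theta),\qquad\Theta=\begin{pmatrix}0&\beta\\\alpha&0\end{pmatrix}.
\]
So $\Delta\neq0$ means $\alpha\beta\neq1$, and $S=(I-\Theta)^{-1}(I+\Theta)$ in this basis.
The eigenvalues of $S$ have product $1$, and lie on the unit circle exactly when $\alpha\beta\leq0$.
If $\alpha\beta=0$, then $S$ is power bounded only for $\Theta=0$.
If $\alpha\beta<0$, then $\sup_k\lVert S^k\rVert$ is comparable with the norms of the eigenprojections $(I\pm\Theta/\sqrt{\alpha\beta})/2$, and hence with $\max(\lvert\alpha/\beta\rvert,\lvert\beta/\alpha\rvert)^{1/2}$.
\end{proof}

\subsection{Analytic versus smooth coefficients}

For every $P$, theorem~\ref{thm:Analytic} has the following consequence.

\begin{cor} \label{cor:Frozen}
If the coefficients are real analytic, and the $A(t)$ generate semigroups with $\lVert\re^{sA(t)}\rVert\leq C\re^{Cs}$ uniformly in $t$, then IdBVP~\eqref{eqn:IdBVP} is well posed.
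\end{cor}

\begin{proof}
We have $\Re\tau\lVert(\tau-A(t))^{-1}\rVert\leq2C$ for $\Re\tau\geq2C$, so $\gamma_{K,m}\leq2C$ for $K>2C$.
\end{proof}

To prove ill posedness, here and later, we use Gronwall's inequality in the following form.
If~\eqref{eqn:Estimate} holds and $w$ is a classical solution whose forcing has norm at most $\epsilon(t)\lVert w(t)\rVert$, then
\begin{equation} \label{eqn:Gronwall}
\lVert w(t)\rVert\leq C_0\exp\left(C_0\int_s^t\epsilon\right)\lVert w(s)\rVert .
\end{equation}

\begin{thm} \label{thm:Smooth}
There are $\alpha,\beta\in C^\infty[0,T]$ such that problem~\eqref{eqn:LS} is ill posed, although every frozen operator generates a group of norm at most $2$.
\end{thm}

\begin{proof}
Let $y=x-1/2$.
For $a\in\{2,1/2\}$, let $G_a$ fix the even part of a function of $y$ and multiply its odd part by $a$.
This operator commutes with $\partial_x^2$, and $\lVert G_a\rVert\lVert G_a^{-1}\rVert=2$.
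For small real $\phi$, it carries the selfadjoint conditions $u(1)=\re^{\ri\phi}u(0)$, $u'(1)=\re^{\ri\phi}u'(0)$ into conditions~\eqref{eqn:LS} with
\[
\alpha=\ri a\tan(\phi/2),\qquad\beta=\ri a^{-1}\tan(\phi/2).
\]
For any such $\alpha,\beta$, the frozen group has norm at most $2$.

For large integers $\nu$, take disjoint time intervals $I_\nu$, of length comparable with $\nu^{-2}$, accumulating only at $T$.
Put $\Lambda_\nu=2^{\nu+1}\pi$.
On $I_\nu$, let $\phi(t)$ consist of $\nu$ smooth bumps of a fixed shape, with disjoint supports of width comparable with $\nu^{-3}$, each with integral $\pi/(4\Lambda_\nu)$.
Let $\phi=0$ elsewhere.
In each $I_\nu$, let $a$ be $2,1/2,2,\ldots$ on successive bumps.
The $k$th derivatives of $\alpha,\beta,\phi$ on $I_\nu$ are $O(\nu^{3k+3}2^{-\nu})$, so these functions are smooth on $[0,T]$.

Fix $\nu$, and write $\Lambda=\Lambda_\nu$. The functions
\[
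u_\pm=\exp\left(\ri(\pm\Lambda+\phi(t))y-\ri\int^t(\pm\Lambda+\phi)^2\right)
\]
satisfy the selfadjoint conditions, and $(\partial_t-\ri\partial_x^2)u_\pm=\ri\phi'yu_\pm$.
So $w=G_a(c_+u_++c_-u_-)$ is a classical solution of~\eqref{eqn:LS} whose forcing has norm at most $\lvert\phi'\rvert\lVert w\rVert$.
Between bumps, we can change $a$ and the constants $c_\pm$ without changing $w$.

Across one bump, $\re^{\pm\ri\Lambda y}$ is multiplied by $\mp\ri$, apart from a common phase.
Up to phases, a bump with $a=2$ therefore takes $w=\cos\Lambda y$ to $2\sin\Lambda y$, and a bump with $a=1/2$ takes $w=\sin\Lambda y$ to $2\cos\Lambda y$.
Starting from $\cos\Lambda y$, the norm of $w$ grows by the factor $2^\nu$ across $I_\nu$.
As $\int_0^T\lvert\phi'\rvert<\infty$, this contradicts~\eqref{eqn:Gronwall}.
\end{proof}

\section{Further examples} \label{sec:Further}

\subsection{Parabolic equations}

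Suppose that $n$ is even and $\Re(p_e\ri^n)<0$ for all $e$.
Then every $z_r$ decays exponentially in $\Sigma_3$, so there are no clusters once $R$ is large.
Theorem~\ref{thm:General} says that the IdBVP is well posed if and only if $\Delta$ has no zero, which is the classical criterion.
For problem~\eqref{eqn:Heat}, $\Delta$ is a nonzero constant.

\subsection{LKdV and higher odd orders}

For two point problems of odd order, the frozen eigenvalues suffice, and analyticity is not needed.

\begin{thm} \label{thm:Odd}
Let $d=1$, let $n$ be odd, and let the coefficients be $C^1$.
IdBVP~\eqref{eqn:IdBVP} is well posed if and only if $\Delta$ has no zero and there is a constant $C$ such that
\[
\int_s^t\Re\tau(t')\D t'\leq C
\]
for every $[s,t]\subset[0,T]$ and every continuous function $\tau$ on $[s,t]$ for which each $\tau(t')$ is an eigenvalue of $A(t')$.
\end{thm}

\begin{proof}
Suppose that $\Delta(B_0)\neq0$.
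As $n$ is odd, on each ray of $\partial\Sigma$ exactly one $\omega_r\mu$ is purely imaginary.
Within a bounded distance of that ray, the other $z_{r'}$ decay exponentially, so
\[
\det M(B_0,\mu)=\Delta(B_0)+D_1z_r(\mu)+o(1)
\]
for a constant $D_1$.
By Rouch\'e's theorem, the large zeros there, if there are any, are simple and uniformly separated.
With a fine enough grid, $n_j=1$ for all but finitely many $j$.
For those $j$, the scalar $\Omega_j(t)$ is a continuous branch of eigenvalues, and $\lvert U_j(t,s)\rvert=\exp\int_s^t\Re\Omega_j$.

On one of the intervals $J$, a continuous branch cannot cross the image of any $\partial Q_j$.
So it either stays in one cluster or has real part bounded above by a fixed constant.
Finitely many clusters affect neither criterion.
The result now follows from theorem~\ref{thm:General}.
\end{proof}

\begin{cor} \label{cor:Odd}
In problem~\eqref{eqn:Odd}, let $T=2$, $g(t)=(t-1)^k$ and $h(t)=(t-1)^l$, where $k$ is even and $0\leq l<k$.
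The problem is well posed if and only if
\[
k-l\leq(n-2)(l+1).
\]
The problems frozen at $t\neq1$ are all well posed.
The one frozen at $t=1$ is well posed if and only if $l\geq1$.
\end{cor}

\begin{proof}
Here $\Delta$ is a nonzero multiple of a Vandermonde determinant.
Let $u=\sum_\kappa c_\kappa\re^{\kappa x}$, summed over the roots of $\kappa^n=(\ri\la)^n$, where $\Im\la$ is bounded and $\lvert\la\rvert$ is large.
Solving a Vandermonde system shows that the boundary conditions are equivalent to
\[
c_\kappa(\re^{\kappa+g}-1)=\ri^{n-2}h\,u'(0)\kappa^{1-n}\qquad\text{for all }\kappa.
\]
For $\kappa\neq\ri\la$, the factor $\re^{\kappa+g}-1$ is bounded away from zero.
Hence $u'(0)=\ri\la c_{\ri\la}(1+O(\lvert\la\rvert^{2-n}))$, and the eigenvalue equation becomes
\[
\re^{\ri\la+g}=1+h\la^{2-n}+O(\lvert\la\rvert^{1-n}).
\]
For each large $\Lambda\in2\pi\ZZ$, of either sign, it has one solution $\la=\Lambda+\ri g-\ri h\Lambda^{2-n}+O(\lvert\Lambda\rvert^{1-n})$.
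The eigenvalue $\tau=\ri\la^n$ satisfies, uniformly in $t$,
\[
\Re\tau=-ng\Lambda^{n-1}\left(1+O(\Lambda^{-2})\right)+nh\Lambda+O(1).
\]
The statements about frozen problems follow from theorem~\ref{thm:Odd} with constant coefficients.

For the dynamic problem, the term $nh\Lambda$ can dominate only where $\lvert t-1\rvert\leq C\lvert\Lambda\rvert^{-(n-2)/(k-l)}$.
For $\Lambda>0$, it does dominate on an interval of comparable length to the right of $t=1$.
The largest integral of $\Re\tau$ over a subinterval is thus, up to $O(1)$, of order $\Lambda^{1-(n-2)(l+1)/(k-l)}$, and the same order is an upper bound for $\Lambda<0$.
Apply theorem~\ref{thm:Odd} again.
\end{proof}

For LKdV with $(k,l)=(4,1)$, every frozen problem is well posed but the dynamic problem is not.
For $n=5$ and $(k,l)=(2,0)$, the dynamic problem is well posed although it passes through an ill posed frozen problem.

\section{General criteria for well posedness} \label{sec:General}

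\subsection{Necessity of the Lopatinskii condition}

\begin{lem} \label{lem:Lopatinskii}
If $\Delta(t_0)=0$, then estimate~\eqref{eqn:Estimate} fails, and condition~\eqref{eqn:Kreiss} fails for every $K$.
\end{lem}

\begin{proof}
Take $v\neq0$ with $M^0(B(t_0),0)v=0$, and let $\mu$ be large and positive.
Rescaling by $\mu$ at each endpoint shows that $\lVert\cE(\mu)v\rVert$ is comparable with $\mu^{-1/2}$.
Also $M(B(t),\mu)v=O(\lvert t-t_0\rvert+1/\mu)$.

The vector $(\mu^{-m_k}B_k(t)u)_k$ is obtained by applying an $N\times2N$ matrix to the scaled boundary values $\mu^{-l}u^{(l)}(0)$, $\mu^{-l}u^{(l)}(1)$, $l<n$.
Because the conditions have constant type, this matrix tends to one of rank $N$ as $\mu\to\infty$.
It therefore has a right inverse that is bounded in $C^1[0,T]$, uniformly in $\mu$.
Any scaled boundary values can be realised by combining the functions $(\mu x)^l\chi(\mu x)$ and their reflections, where $\chi$ is a cutoff equal to $1$ near $0$.
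We obtain maps $Y(t):\CC^N\to H^n$ with $\mu^{-m_k}B_k(t)Y(t)u=u_k$ and, as maps into $X$,
\[
\lVert Y\rVert+\lVert Y'\rVert+\mu^{-n}\lVert P(\partial_x)Y\rVert\leq C\mu^{-1/2}.
\]

Put $w(t)=\cE(\mu)v-Y(t)M(B(t),\mu)v\in\Dom A(t)$.
If $\delta$ is small, $\lvert t-t_0\rvert\leq\delta$ and $\mu\geq1/\delta$, then $\lVert w\rVert$ is comparable with $\mu^{-1/2}$, and
\[
\lVert(\mu^n-A(t))w\rVert\leq C\delta\mu^n\lVert w\rVert,\qquad\lVert w'\rVert\leq C\lVert w\rVert,
\]
with $C$ independent of $\delta$.
Given $K$, choose $\delta<1/(CK)$ and $\mu=m$.
Then $\gamma_{K,m}\geq m^n$ on a fixed interval, so~\eqref{eqn:Kreiss} fails.

Finally, $\re^{\mu^nt}w(t)$ is a classical solution, to which~\eqref{eqn:Gronwall} would apply with $\epsilon=C(\delta\mu^n+1)$.
If $C_0C\delta<1$, this is impossible as $\mu\to\infty$.
\end{proof}

\subsection{Reduction to ordinary differential systems}

From now on, $\Delta$ has no zero.
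By compactness, $[0,T]$ can be divided into finitely many closed intervals $J$, on each of which $B(t)$ stays in one of the neighbourhoods $\cU$ of proposition~\ref{prop:Transform}.
Solutions on adjacent intervals join to form a solution, so it suffices to work on one $J$.
We write $W_j(t)$, $\Phi_j(t)$ and $\Omega_j(t)$ for the values at $B(t)$, and put
\[
Z_t(\sigma)=Z_{B(t)}(\sigma),\qquad\dot Z_t(\sigma)=\frac{\partial}{\partial t}\left[Z_{B(t)}(\sigma)\right]\quad(\sigma\text{ fixed}).
\]

\begin{proof}[Proof of theorem~\ref{thm:General}]
The first claim is in lemma~\ref{lem:Lopatinskii}.

\emph{Necessity.}
Let $c$ solve~\eqref{eqn:ODE}.
Then $w=W_jc$ is a classical solution with forcing $W_j'c$.
By claims~\ref{itm:Diag} and~\ref{itm:Bessel} of proposition~\ref{prop:Transform}, $\lVert w\rVert$ is comparable with $\lvert c\rvert$, and $\lVert W_j'c\rVert\leq C\lVert w\rVert$, uniformly in $j$.
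So~\eqref{eqn:Gronwall} bounds the $U_j$ uniformly.

\emph{Existence.}
Suppose that the $U_j$ are uniformly bounded. For $s\leq t$ in $J$, put
\begin{align*}
V(t,s)&=Z_t(t-s)+\sum_jW_j(t)U_j(t,s)\Phi_j(s),\\
\widetilde V(t,s)&=\dot Z_t(t-s)+\sum_jW_j'(t)U_j(t,s)\Phi_j(s).
\end{align*}
By claims~\ref{itm:Bessel} and~\ref{itm:Z}, both are uniformly bounded and strongly continuous, and the series converge strongly, uniformly in $(t,s)$.
By claim~\ref{itm:Inversion}, $V(s,s)=I$.

For $u\in X$, each term of $V(\cdot,s)u$ is a classical solution for $t>s$, whose forcing is the corresponding term of $\widetilde V(\cdot,s)u$.
Identity~\eqref{eqn:Weak} passes to the sum, and extends to $t=s$ by continuity.

Given data $q_0$ at time $s_0\in J$, and forcing $f$, let $F\in L^1$ solve the Volterra equation
\begin{equation} \label{eqn:Volterra}
F(t)+\int_{s_0}^t\widetilde V(t,s)F(s)\D s=f(t)-\widetilde V(t,s_0)q_0 .
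\end{equation}
Its kernel is bounded, so its Neumann series converges, and $\int_{s_0}^t\lVert F\rVert\leq C(\lVert q_0\rVert+\int_{s_0}^t\lVert f\rVert)$.
By Fubini's theorem,
\begin{equation} \label{eqn:SolRep}
q(t)=V(t,s_0)q_0+\int_{s_0}^tV(t,s)F(s)\D s
\end{equation}
is a solution with the given data. It satisfies~\eqref{eqn:Estimate}.

\emph{Unicity.}
Let $q$ be a solution with $q(s_0)=0$ and $f=0$.
By claim~\ref{itm:Diag}, $\Phi_j^*$ maps into $\Dom A^*$, and $A^*\Phi_j^*=\Phi_j^*\Omega_j^*$.
Using its columns as test functions in~\eqref{eqn:Weak}, we find that $c_j=\Phi_jq$ satisfies
\begin{equation} \label{eqn:Modes}
c_j'=\Omega_jc_j+\Phi_j'q .
\end{equation}
Duhamel's formula, Minkowski's inequality and claim~\ref{itm:Bessel} give
\[
\Big(\sum_j\lvert c_j(t)\rvert^2\Big)^{1/2}\leq C\int_{s_0}^t\lVert q\rVert .
\]
By claim~\ref{itm:Z}, $\varphi(s)=Z_s(t-s)^*u$ is a test function on $[s_0,t-\epsilon]$ for each $u\in X$, and $\varphi'+A^*\varphi=\dot Z_s(t-s)^*u$.
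Letting $\epsilon\to0$, we obtain
\[
Z_t(0)q(t)=\int_{s_0}^t\dot Z_s(t-s)q(s)\D s .
\]
By claim~\ref{itm:Inversion}, $q(t)=Z_t(0)q(t)+\sum_jW_j(t)c_j(t)$.
So $\lVert q(t)\rVert\leq C\int_{s_0}^t\lVert q\rVert$, and $q=0$.
\end{proof}

\subsection{Analytic coefficients and the integrated Kreiss condition}

For a square matrix $\Omega$ and $K>1$, define
\[
\gamma_K(\Omega)=\sup\left\{\Re\tau:\ \Re\tau>0,\ \ \Re\tau\,\lVert(\tau-\Omega)^{-1}\rVert\geq K\right\},
\]
with the same conventions as before.
Both $\gamma_K$ and $\gamma_{K,m}$ are nonincreasing in $K$.

\begin{proof}[Proof of theorem~\ref{thm:Analytic}]
If $\Delta$ has a zero, then both statements are false, by lemma~\ref{lem:Lopatinskii}.
Otherwise, fix one of the intervals $J$.
By claim~\ref{itm:Family} of proposition~\ref{prop:Transform}, each function $\Omega_j(\cdot)$ belongs to one of finitely many families
\[
t\mapsto\left(p_0^{-1}+\mathsf N(B(t),p)\right)^n,
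\]
where the parameter $p$ ranges over a compact box, and its first coordinate $p_0$ is nonzero.
As $B$ is real analytic, these families are definable in the sense of appendix~\ref{sec:Appendix}.
By theorem~\ref{thm:General} and proposition~\ref{prop:DynamicKreiss}, well posedness on $J$ is equivalent to
\begin{equation} \label{eqn:KreissClusters}
\sup_j\int_J\gamma_K(\Omega_j(t))\D t<\infty\qquad\text{for some }K.
\end{equation}
It remains to show that this is equivalent to~\eqref{eqn:Kreiss} on $J$.

First, each cluster matters only to nearby frequency bands.
Let $C$ be the constant in claim~\ref{itm:Size}.
If $\lvert\tau-\mu_j^n\rvert\geq2C\lvert\mu_j\rvert^{n-1}$, then $\lVert(\tau-\Omega_j)^{-1}\rVert\leq2/\lvert\tau-\mu_j^n\rvert$ and $\Re\tau\leq\frac32\lvert\tau-\mu_j^n\rvert$.
Therefore
\begin{equation} \label{eqn:Local}
\Re\tau\,\lVert(\tau-\Omega_j)^{-1}\rVert\geq4\quad\Longrightarrow\quad\left\lvert\lvert\tau\rvert^{1/n}-\lvert\mu_j\rvert\right\rvert\leq2C .
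\end{equation}
Write $j\sim m$ if $\lvert m-\lvert\mu_j\rvert\rvert\leq2C+1$.
Each $j$ is related to boundedly many $m$, and each $m$ to boundedly many $j$.

By claim~\ref{itm:Diag}, $(\tau-\Omega_j)^{-1}=\Phi_j(\tau-A)^{-1}W_j$ off the spectrum of $A$.
So $\lVert(\tau-\Omega_j)^{-1}\rVert\leq C_1\lVert(\tau-A)^{-1}\rVert$ for some $C_1\geq1$.
For $K\geq4$, this and~\eqref{eqn:Local} give
\[
\gamma_{C_1K}(\Omega_j(t))\leq\sum_{m\sim j}\gamma_{K,m}(t).
\]
Thus~\eqref{eqn:Kreiss} implies~\eqref{eqn:KreissClusters}.

Conversely, let $\Re\tau\geq C_2$, with $C_2$ large, and suppose that $\tau$ is an eigenvalue of no $\Omega_j(t)$.
By claim~\ref{itm:Diag}, $\tau$ is in the resolvent set of $A(t)$, and
\[
(\tau-A(t))^{-1}=\int_0^\infty\re^{-\tau\sigma}Z_t(\sigma)\D\sigma+\sum_jW_j(\tau-\Omega_j)^{-1}\Phi_j .
\]
Indeed, the right side converges by~\eqref{eqn:Local} and claims~\ref{itm:Bessel} and~\ref{itm:Z}.
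Applying the closed operator $\tau-A(t)$ to it gives the identity, by claim~\ref{itm:Inversion}.
Hence, for all $\tau$ with $\Re\tau\geq C_2$,
\[
\Re\tau\,\lVert(\tau-A(t))^{-1}\rVert\leq C_3\left(1+\sup_j\Re\tau\,\lVert(\tau-\Omega_j(t))^{-1}\rVert\right).
\]
For $K\geq4$ and $K'=C_3(K+2)$, this and~\eqref{eqn:Local} give
\[
\gamma_{K',m}(t)\leq C_2+\sum_{j\sim m}\gamma_K(\Omega_j(t)).
\]
Thus~\eqref{eqn:KreissClusters} implies~\eqref{eqn:Kreiss} on $J$.
Taking the largest of the constants $K$ for the finitely many $J$ completes the proof.
\end{proof}

\section{Conclusion} \label{sec:Conclusion}

We have characterised the well posed dynamic boundary conditions of constant type, for evolution equations of any order on finite intervals and networks.
Whenever the problem is well posed, equations~\eqref{eqn:Volterra} and~\eqref{eqn:SolRep} represent its solution by a convergent iteration.

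\begin{rmk}
Smith and Toh~\cite{ST} observe that a transform adapted to the boundary conditions fails to commute with $\partial_t$ when the conditions move, and ask whether an integrating factor can repair this.
On a bounded domain, equation~\eqref{eqn:Modes} shows how.
The commutator $(\Phi_j')_j$ is bounded from $X$ to $\ell^2$, although $\Omega_j$ has size $\lvert\mu_j\rvert^n$, and the propagators $U_j$ are the integrating factors.
\end{rmk}

\begin{rmk}
We have not treated instants at which the orders $m_k$ change, as when a Robin condition passes through a Dirichlet condition.
Analytic conditions have only finitely many such instants, and our theorems apply between them.
Nor have we classified the problems that are solvable only with a loss of derivatives.
The bounded coupling in~\eqref{eqn:Modes} cannot be neglected in that setting.
\end{rmk}

\appendix

\section{A time dependent Kreiss matrix theorem} \label{sec:Appendix}

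We use the Kreiss matrix theorem in the following form~\cite{Kre59}.
Suppose that $\Omega$ is an $n'\times n'$ matrix with $\lVert(\tau-\Omega)^{-1}\rVert\leq K/\Re\tau$ for all $\Re\tau>0$.
Then there is a Hermitian matrix $H$ with $C^{-1}\leq H\leq C$ and $H\Omega+\Omega^*H\leq0$, where $C$ depends only on $K$ and $n'$.

By \emph{definable} we mean globally subanalytic, that is, definable in the o-minimal structure $\RR_{\mathrm{an}}$.
This class contains the semialgebraic maps and the restrictions of real analytic maps to compact boxes, and it is closed under composition.
We need two standard facts~\cite{vdD,DM}.
\begin{enumerate}
\item A definable family of nonempty sets has a definable selection.
\item For finitely many definable real functions of $(p,t)$, there is an integer $n_0$ with the following property.
For each $p$, at most $n_0$ points divide the $t$ axis into open intervals on which each function is either undefined, or is $C^1$, monotone and of constant sign.
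\end{enumerate}

\begin{prop} \label{prop:DynamicKreiss}
Let $\Omega_p(t)$ be a definable family of $n'\times n'$ matrices, continuous in $t$ on a compact interval $J$, with propagators $U_p(t,s)$.
For any set $\mathcal P$ of parameters, not necessarily definable, the following are equivalent.
\begin{enumerate}
\item The norms $\lVert U_p(t,s)\rVert$ are bounded uniformly for $p\in\mathcal P$ and $s\leq t$ in $J$.
\item For some $K>1$, $\ \sup_{p\in\mathcal P}\int_J\gamma_K(\Omega_p(t))\D t<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\gamma=\gamma_K(\Omega_p(t))$.
When it is positive, $\gamma$ is the maximum of $\Re\tau$ over the compact set of pairs $(\tau,v)$ with
\[
\lvert v\rvert=1,\qquad K\lvert(\tau-\Omega_p(t))v\rvert\leq\Re\tau .
\]
In particular, $\gamma$ is definable, and is bounded on $J$ for each $p$.

Assume the second statement.
For $\Re\tau>\gamma$, we have $\lVert(\tau-\Omega_p)^{-1}\rVert\leq K/\Re\tau\leq K/(\Re\tau-\gamma)$.
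The Kreiss matrix theorem for $\Omega_p-\gamma$ gives a Hermitian $H$ with
\[
C^{-1}\leq H\leq C,\qquad H\Omega_p+\Omega_p^*H\leq2\gamma H .
\]
Select $H=H_p(t)$ definably.
For each $p$, divide $J$ into at most $n_0+1$ intervals on whose interiors the real and imaginary parts of the entries of $H$ are $C^1$ and monotone.
On each of them, $\int\lVert H'\rVert$ is bounded independently of $p$, and solutions of $c'=\Omega_pc$ satisfy
\[
\langle Hc,c\rangle'\leq\left(2\gamma+C\lVert H'\rVert\right)\langle Hc,c\rangle .
\]
So $U_p$ is bounded by a constant times $\exp\int_J\gamma$ on each interval.
Multiplying at most $n_0+1$ such bounds gives the first statement.

Assume the first statement, with bound $C_0\geq1$, and take $K=2C_0$.
Where $\gamma>0$, select a maximising pair $(\tau,v)$ definably.
For each $p$, apart from finitely many points, the set where $\gamma>0$ consists of at most $n_0+1$ open intervals, on which $\tau$ and $v$ are $C^1$ and the real and imaginary parts of the entries of $v$ are monotone.
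On such an interval, $\int\lvert v'\rvert\leq4n'$, and $w=v\exp\int\tau$ satisfies
\[
\lvert w'-\Omega_pw\rvert\leq\left(\gamma/K+\lvert v'\rvert\right)\lvert w\rvert .
\]
By Duhamel's formula and Gronwall's inequality, for $s<t$ in the interval,
\[
\exp\int_s^t\gamma=\frac{\lvert w(t)\rvert}{\lvert w(s)\rvert}\leq C_0\exp\left(\frac12\int_s^t\gamma+4n'C_0\right).
\]
Summing over the intervals gives $\int_J\gamma\leq2(n_0+1)(\log C_0+4n'C_0)$.
\end{proof}

\end{document}
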